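# $CP$ Asymmetries in Radiative $B$ Decays from R-parity Violation and Their Relation to $b\to s\ell^+\ell^-$

Claude

*Autonomous unpublished manuscript*

## Abstract

We express the $CP$ asymmetries in $b\to s\gamma$ generated by third-generation R-parity violating couplings in terms of the Wilson coefficients of $b\to s\ell^+\ell^-$. The relations contain no coupling constant. They cannot be evaded by the sfermion mass splitting on which the earlier predictions of a 15% direct and a maximal mixing-induced asymmetry rest. For semileptonic coefficients not exceeding unity, the mixing-induced asymmetry at leading order is at most about 4% for a slepton above 300 GeV. With baryon number violation it is at most 9% for any squark mass above $m_W$, and $B_s$ mixing lowers this below 1% for a single product of couplings and a squark below 2 TeV. Barring cancellations in $B_s$ mixing, the direct asymmetry is below 3% (1%) for a sneutrino of 300 GeV (1 TeV).

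## I. Introduction

Radiative $B$ decays test $CP$ violation beyond the Standard Model (SM) through two observables. The first is the direct asymmetry

$$A_{CP}=\frac{\Gamma(\bar B\to X_s\gamma)-\Gamma(B\to X_{\bar s}\gamma)}{\Gamma(\bar B\to X_s\gamma)+\Gamma(B\to X_{\bar s}\gamma)} . \tag{1}$$

Its short-distance part is smaller than 1% in the SM [1], but reaches tens of percent in models with a large complex chromomagnetic moment [2]. Resolved photons blur the SM value at the level of a few percent. The difference $\Delta A_{CP}$ between charged and neutral mesons is therefore a cleaner probe [3].

The second is the mixing-induced asymmetry in decays such as $B\to K_S\pi^0\gamma$ [4]. Its amplitude is bounded by

$$A_M=\frac{2|C_{7L}C_{7R}|}{|C_{7L}|^2+|C_{7R}|^2}\le 2\left|\frac{C_{7R}}{C_{7L}}\right| , \tag{2}$$

where $C_{7L,7R}$ are the dipole coefficients of the two chiralities. The SM gives $A_M\approx2m_s/m_b$. Belle and Belle II have measured this asymmetry with an error of 0.16 [5]. LHCb has determined $C_{7R}/C_{7L}$ to about 0.05 [6], which leaves room for $A_M\sim20\%$.

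Chun, Hwang and Lee [7] studied both asymmetries in the supersymmetric SM with R-parity violation. They obtained $A_{CP}\approx15\%$ and $A_M\approx100\%$ from the products

$$\lambda'_{n33}\lambda'^*_{n23},\qquad \lambda'_{n32}\lambda'^*_{n33},\qquad \lambda''_{312}\lambda''^*_{313}. \tag{3}$$

Each product acts through two different sfermions, only one of which mediates a tree-level $B$ decay. Making that one heavy removes the tree-level limits.

Other studies of these couplings concern the radiative branching ratio [8–10]. Dreiner, Nickel and Staub [11] observed that the top-quark $Z$ penguin makes $B_s\to\mu^+\mu^-$ more restrictive than that branching ratio. Their limits are numerical, for pairs of real couplings at a benchmark spectrum. Limits from $B_s$ mixing are given in Ref. [12], and the corresponding loops for a second Higgs doublet in Ref. [13].

In this paper we eliminate the couplings between the dipole and the semileptonic coefficients. The one-loop functions and anomalous dimensions are standard. What is new, to our knowledge, is the resulting set of relations and bounds for the asymmetries, which hold for complex couplings and arbitrarily large splitting. We also find that the matching in Ref. [7] overestimates the sneutrino dipole amplitude by a factor of 20.

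Section II sets up the effective Hamiltonian and the matching. Sections III and IV treat lepton and baryon number violation, and Section V summarizes. The renormalization group (RG) evolution and the loop integrals are collected in the Appendix.

## II. R-parity violation and Wilson coefficients

We work in the mass basis of the down quarks, with

$$W\supset\lambda'_{ijk}L_iQ_jD^c_k+\tfrac12\lambda''_{ijk}U^c_iD^c_jD^c_k \tag{4}$$

and either $\lambda'$ or $\lambda''$ equal to zero. We neglect sfermion mixing, bilinear and $LLE^c$ terms, lepton Yukawa couplings and R-parity conserving supersymmetric loops. The two members of a slepton doublet are given a common mass.

The effective Hamiltonian is ${\cal H}=-2\sqrt2G_F\lambda_t\sum_IC_IO_I$ with $\lambda_t=V_{ts}^*V_{tb}$ and

$$\begin{aligned}
O^q_{4L}&=(\bar s_L^\alpha\gamma^\mu b_L^\beta)(\bar q_L^\beta\gamma_\mu q_L^\alpha), &
O^q_{6L}&=(\bar s_L^\alpha\gamma^\mu b_L^\beta)(\bar q_R^\beta\gamma_\mu q_R^\alpha),\\
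O_{7L}&=\frac{e\,m_b}{16\pi^2}\bar s_L\sigma^{\mu\nu}b_RF_{\mu\nu}, &
O_{8L}&=\frac{g_sm_b}{16\pi^2}\bar s_L\sigma^{\mu\nu}T^ab_RG^a_{\mu\nu},\\
O_{9L}&=\frac{\alpha}{4\pi}(\bar s_L\gamma^\mu b_L)(\bar\ell\gamma_\mu\ell), &
O_{10L}&=\frac{\alpha}{4\pi}(\bar s_L\gamma^\mu b_L)(\bar\ell\gamma_\mu\gamma_5\ell).
\end{aligned}\tag{5}$$

The operators $O^q_{3,5}$ are the color-singlet versions of $O^q_{4,6}$, and $O_i=\sum_qO_i^q$. The right-handed set follows by reversing all quark chiralities. We write $\delta C$ for an R-parity violating contribution.

Every such contribution comes from a scalar $\phi$ of mass $M$ and a fermion $f$ with a chiral coupling. We define

$${\cal L}=\phi^\dagger\bar f\,(y_ss+y_bb)+{\rm h.c.},\qquad c=-\frac{y_s^*y_b}{4\sqrt2G_F\lambda_tM^2}. \tag{6}$$

The cases with an internal quark are listed below. Here $N$ is a color factor and $Q_\phi=-\frac13-Q_f$.

| $y_s^*y_b$ | scalar | $f$ | $Q_f$ | $N$ | tree-level term |
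|---|---|---|---|---|---|
| $\lambda'_{n3j}\lambda'^*_{n2j}$ | $\tilde\nu_n$ | $d_{jR}$ | $-1/3$ | 1 | $c\,O^{d_j}_{6L}$ |
| $\lambda'_{nj2}\lambda'^*_{nj3}$ | $\tilde\nu_n$ | $d_{jL}$ | $-1/3$ | 1 | $c\,O^{d_j}_{6R}$ |
| $\lambda'_{nj2}\lambda'^*_{nj3}$ | $\tilde e_{nL}$ | $u_{jL}$ | $2/3$ | 1 | $c\,O^{u_j}_{6R}$ |
| $\lambda''_{n12}\lambda''^*_{n13}$ | $\tilde d_R$ | $u^c_n$ | $-2/3$ | 2 | $c\,(O^{u_n}_{4R}-O^{u_n}_{3R})$ |
| $\lambda''_{n12}\lambda''^*_{n13}$ | $\tilde u_{nR}$ | $d^c$ | $1/3$ | 2 | $c\,(O^{d}_{4R}-O^{d}_{3R})$ |

Throughout, $C_{7,8}$ denote the scheme-independent effective coefficients [14], defined by the one-loop on-shell amplitudes. At $\mu=M$, with $x=m_f^2/M^2$,

$$\delta C_7=Nc\,[Q_fF_1(x)-Q_\phi F_2(x)],\qquad
\delta C_8=\begin{cases}cF_1(x)&\text{slepton–quark},\\ c\,[F_1(x)-F_2(x)]&\text{squark–quark},\\ -cF_2(x)&\text{squark–lepton}.\end{cases} \tag{7}$$

The functions are given in Eq. (A4), with $F_1(0)=\frac16$ and $F_2(0)=\frac1{12}$. For color-singlet scalars, Eq. (7) agrees with Ref. [13].

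The sneutrino–bottom loop needs a closer look, because Eq. (7) gives $\delta C_7=-c/18$ for it while Ref. [7] has $-10c/9$. We evaluate it without expanding in $m_b$. Only photon emission from the internal quark contributes to the dipole structure.

The two chiral vertices remove the terms linear in the internal mass, and the quadratic term is proportional to $\gamma^\mu$. Let $p$ and $p'$ be the momenta of the external $b$ and $s$. Let $v,w,u$ be the Feynman parameters of the two adjacent quark lines and of the scalar. Between on-shell spinors the remaining numerator is

$$[(1-w)\not p'-v\not p]\,\gamma^\mu\,[(1-v)\not p-w\not p']P_L\;\to\;-2uv\,m_b\,p^\mu P_R+(\gamma^\mu\text{ terms}).$$

Comparing the coefficient of $p^\mu$ with that in $\langle O_{7L}\rangle$, we obtain

$$\delta C_{7L}=-\frac c3\int_0^1du\int_0^{1-u}dv\,\frac{uv}{u+x_b(1-u-uv)},\qquad x_b=\frac{m_b^2}{M^2}. \tag{8}$$

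Since $uv\le1-u$, the denominator is at least $u$. The integral therefore lies between 0 and $\frac16$, and it tends to $\frac16$ as $x_b\to0$. Hence $|\delta C_{7L}|\le|c|/18$ at one loop.

The difference from Ref. [7] has two sources. Its one-loop coefficients are twice those of Eq. (7). It also adds $-c$, the matrix element of $O_6^b$ in naive dimensional regularization. That term is created by the Fierz transformation of $(\bar s_Lb_R)(\bar b_Rb_L)$ and must cancel in the matching [15]. Besmer and Steffen [9] already noted that the full-theory amplitude gives the effective coefficient directly.

The same loops generate semileptonic operators through $Z$ and photon exchange. With $x_W=m_f^2/m_W^2$, the results of the Appendix give

$$\delta C_{10R}=-Nc\,\frac{x_WG(x)}{4s_W^2},\qquad G(x)=\frac{x-1-\ln x}{(1-x)^2}, \tag{9}$$

$$C^+\equiv\delta C_9+\delta C_{10}=Nc\,[-x_WG(x)+Q_fH_1(x)+Q_\phi H_2(x)]. \tag{10}$$

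The terms with $x_W$ apply to the two top-quark loops and are negligible otherwise.

The combination $C^+$ multiplies the right-handed lepton current. The couplings $\lambda'$ involve only lepton doublets, so tree-level squark exchange and box diagrams produce only left-handed leptons. They all drop out of $C^+$, and Eq. (10) is complete at one loop. Thus $\delta C_7$, $\delta C_8$ and $C^+$ are proportional to the same $c$, which contains the mass of the same scalar. This is why no splitting can separate them.

We evolve the dipole coefficients from $M$ to $\mu_b=4.8$ GeV at leading logarithmic order, with six flavors above $m_t$. The penguins (9) and (10) are kept at one loop. As in Ref. [7], the SM values at $\mu_b$ are $C_{2L}=1.11$, $C_{7L}=-0.32$ and $C_{8L}=-0.15$.

Fits to $B\to K^*\mu^+\mu^-$ show no significant right-handed coefficients or new weak phases [16]. We quote our results per unit of the relevant coefficient. For illustration we use the value 1, a quarter of the SM $|C_{10L}|$. This is a reference value, not a confidence limit.

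## III. $CP$ asymmetries from lepton number violation

### A. $\lambda'_{n33}\lambda'^*_{n23}$: Direct $CP$ asymmetry

Let $M$ be the sneutrino mass, and first take the squark $\tilde b_R$ to be heavy. In terms of the evolution factors $K$ and $\bar K$ of the Appendix,

$$\begin{aligned}
\delta C_{7L}(\mu_b)&=k_7c, & k_7&=K_6^b-\tfrac1{18}K_7+\tfrac16K_8,\\
\delta C_{8L}(\mu_b)&=k_8c, & k_8&=\bar K_6^b+\tfrac16\bar K_8,\\
C_L^+&=p_bc, & p_b&=-\tfrac13H_1(x_b)\simeq-\tfrac29\left(\ln\frac{M^2}{m_b^2}-\frac43\right).
\end{aligned}\tag{11}$$

The values are listed in Table II. At $M=m_W$ we find $(k_7,k_8)=(-0.11,\,0.48)$, compared with $(-0.80,\,0.60)$ in Ref. [7]. The ratio $k_8/k_7$ stays between $-4.4$ and $-5.1$ up to 10 TeV. Sneutrino exchange therefore realizes the enhanced chromomagnetic scenario of Ref. [2].

For a photon energy above 70% of its maximum, the short-distance asymmetry is [2]

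$$A_{CP}=\frac{1.23\,{\rm Im}[C_{2L}C_{7L}^*]-9.52\,{\rm Im}[C_{8L}C_{7L}^*]+0.10\,{\rm Im}[C_{2L}C_{8L}^*]}{|C_{7L}|^2}\ \%. \tag{12}$$

This formula neglects the small SM phase and the matrix elements of the QCD penguins. The operator $O_6^b$ supplies no further strong phase, since the $b\bar b$ pair cannot go on shell. Inserting Eq. (11) and eliminating $c$ gives

$$A_{CP}=\frac{a\,{\rm Im}\,c}{|C_{7L}|^2}\,\%=\frac{a}{p_b}\,\frac{{\rm Im}\,C_L^+}{|C_{7L}|^2}\,\%,\qquad a=2.94\,k_8-2.79\,k_7 . \tag{13}$$

The measured branching ratio agrees with the SM [17] and keeps $|C_{7L}|$ near 0.32. Then

$$A_{CP}=-(18\ \text{to}\ 10)\%\times{\rm Im}\,C^+_L\qquad(m_W\le M\le10\ {\rm TeV}). \tag{14}$$

A 15% asymmetry thus requires an imaginary part of order one in $C_{9L}$.

Equation (11) also gives ${\rm Im}(C_{8L}/C_{7L})=-(0.32k_8-0.15k_7)\,{\rm Im}\,c/|C_{7L}|^2$. To 1%, this equals $-10A_{CP}$ in every column of Table II. Ref. [3] finds $\Delta A_{CP}\approx0.12\,(\tilde\Lambda_{78}/100\,{\rm MeV})\,{\rm Im}(C_{8L}/C_{7L})$, where $\tilde\Lambda_{78}$ is a hadronic parameter. We therefore predict, independently of the couplings and of $M$,

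$$\Delta A_{CP}\approx-1.2\,\frac{\tilde\Lambda_{78}}{100\ {\rm MeV}}\,A_{CP}. \tag{15}$$

An absolute limit follows from $B_s$ mixing. Let $h=\delta M_{12}/M_{12}^{\rm SM}$ and $\rho=M^2/m^2_{\tilde b_R}\le1$. The sneutrino and squark boxes (A7) have the same phase and add up to

$$h=\frac{c^2M^2}{m_W^2S_0}(1+\rho),\qquad S_0=2.31 . \tag{16}$$

The measured mass difference and mixing phase allow $|h|\lesssim0.1$ [18]. We assume that the boxes are not cancelled by the independent tree amplitude proportional to $\lambda'_{n32}\lambda'^*_{n23}$. Equation (13) does not need this assumption. For any splitting we then have $|c|\le c_0=0.5\,m_W/M$.

Under $C_{7L}\to1/C_{7L}$, the disc $|c|\le c_0$ maps onto a disc centered on the real axis, of radius $|k_7|c_0/(0.32^2-k_7^2c_0^2)$. Since ${\rm Im}(1/C_{7L})=-k_7\,{\rm Im}\,c/|C_{7L}|^2$, it follows that

$$|A_{CP}|\le\frac{a\,c_0}{0.32^2-k_7^2c_0^2}\ \% . \tag{17}$$

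This is 8.7%, 2.9% and 1.0% for $M=m_W$, 300 GeV and 1 TeV. A finite squark mass shifts $k_8$ by $-\rho\bar K_8/12$ and $k_7$ by $\rho(K_7/36-K_8/12)$. These shifts lower $a$, by at most 12%, so the bound remains valid.

Equation (17) holds for three degenerate sneutrinos with $c=\sum_nc_n$. It also holds for unequal masses if the $c_n$ share a phase, with $M$ the lightest mass. To see this, take $M_n\ge M_m$ and $y=\ln(M_n^2/M_m^2)$. Let $\omega$ stand for $a$ or $|k_7|$. Both grow slowly enough that $\omega_n/\omega_m\le1+y/2$, and so $M_m/\omega_m\ge M/\omega(M)$. The box integral in Eq. (A7) then satisfies

$$M_n^2M_m^2J_{nm}=\frac{M_m^2\,y}{1-e^{-y}}\ge M_m^2\left(1+\frac y2\right)\ge\frac{M^2}{\omega(M)^2}\,\omega_n\omega_m . \tag{18}$$

Summing with weights $|c_nc_m|$ gives $\sum_n\omega_n|c_n|\le\omega(M)c_0$. This is all that the derivation of Eq. (17) requires.

We have not used neutrino masses or nonleptonic decays, which can only tighten these limits.

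### B. $\lambda'_{n32}\lambda'^*_{n33}$: Mixing-induced $CP$ asymmetry

Here $SU(2)$ invariance gives the sneutrino–bottom and charged slepton–top loops the same $c$. With $x=m_t^2/M^2$ we have $\delta C_{7R}(\mu_b)=k_Rc$ and $C_R^+=rc$, where

$$\begin{aligned}
k_R&=k_7+K_7\left[\tfrac23F_1(x)+F_2(x)\right]+K_8F_1(x)+K_6^t,\\
r&=-x_WG(x)+p_b+\tfrac23H_1(x)-H_2(x).
\end{aligned}\tag{19}$$

The two loops enter $k_R$ with opposite signs, and $k_R$ vanishes between 300 GeV and 1 TeV. In contrast, $r$ is negative throughout and grows with the logarithm in $G$. Eliminating $c$, we find

$$\delta C_{7R}=\frac{k_R}{r}\,C_R^+,\qquad A_M\le6.25\left|\frac{k_R}{r}\right||C_R^+| . \tag{20}$$

Here and below, $A_M$ refers to the R-parity violating contribution alone.

The factor multiplying $|C_R^+|$ is 14% at $M=m_t$, 4.1% at 300 GeV, and about 1% from 1 to 10 TeV. A maximal asymmetry needs $|C_{7R}|\approx0.23$. It would require $|C_R^+|>4$ for every $M\ge m_W$, and $|C_R^+|\approx10$ at $M=m_t$. At the point $M=m_t$, $|c|=0.33$ of Ref. [7], we obtain $|C_{7R}|=0.024$ instead of 0.23.

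The cancellation in $k_R$ is sensitive to higher orders. If each of the two loops is moved by 25% in the unfavorable direction, the factors at 300 GeV and 1 TeV become 11% and 5%.

Equation (20) is unchanged for three degenerate sleptons with arbitrary phases. For unequal masses it holds for each generation separately. A large $A_M$ would then need large contributions to $C_R^+$ that cancel between generations.

Squark–lepton loops and light quark doublets add $-0.15\,c$ and $0.28\,c$ to $C_{7R}$ for matching at $m_W$, each with its own $c$. These coefficients also govern tree-level semileptonic and nonleptonic decays, so they gain nothing from a mass splitting. They are not included in Eq. (20).

## IV. $CP$ asymmetries from baryon number violation

### $\lambda''_{312}\lambda''^*_{313}$: Mixing-induced $CP$ asymmetry

Now $M$ is the mass of $\tilde d_R$. The top loop contributes $k_Bc$ to $C_{7R}(\mu_b)$, with

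$$k_B=-K_7\left[\tfrac43F_1(x)+\tfrac23F_2(x)\right]+K_8[F_1(x)-F_2(x)]+K_-^t . \tag{21}$$

There is no tree-level semileptonic amplitude. The photon does not couple to the axial lepton current, and light-quark $Z$ penguins are negligible. Even when all nine couplings $\lambda''$ are present, $C_{10R}$ is therefore given by the single term (9) with $N=2$. The top-loop contribution obeys

$$\delta C_{7R}^{\,t}=-\frac{2s_W^2k_B}{x_WG(x)}\,C_{10R},\qquad A_M\le12.5\,\frac{s_W^2|k_B|}{x_WG(x)}\,|C_{10R}| . \tag{22}$$

No cancellation among the couplings can alter this relation. The factor multiplying $|C_{10R}|$ falls from 9.3% at $M=m_W$ to 4.2% at 1 TeV and 2.0% at 10 TeV. A maximal asymmetry would need $|C_{10R}|>15$.

The light quarks add $-0.37(c_u+c_c)+0.26\,c_d$ to $C_{7R}$ for matching at $m_W$, where the subscript labels the internal quark. These terms are again tied to tree-level decays.

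A stronger bound holds in the situation considered in Ref. [7], namely a single product with a heavy stop. Equations (A7) and (A8) give

$$h=\alpha_1c+\alpha_2c^2,\qquad \alpha_1=\frac{8RB}{S_0},\qquad 0<\alpha_2\le\bar\alpha_2=\frac{2M^2}{m_W^2S_0}. \tag{23}$$

Here $B$ is the $W$–squark box function and $R\approx1.75$ is a ratio of hadronic matrix elements. Mixing alone does not force $c$ to be small, since $h$ has a second zero at $c=-\alpha_1/\alpha_2$. The $Z$ penguin removes this solution, as we now show.

The condition $|h|\le0.1$ implies

$$|c|\,(\alpha_1-\bar\alpha_2|c|)\le0.1 . \tag{24}$$

The condition $|C_{10R}|\le1$ implies $|c|\le2s_W^2/(x_WG)$. At this endpoint the left side of Eq. (24) is 0.74, 0.82, 0.78, 0.60 and 0.38 for $M=m_W$, $m_t$, 300 GeV, 1 TeV and 2 TeV. All these values exceed 0.1.

The left side is concave in $|c|$, so $|c|$ must lie below the smaller root of Eq. (24). For the same masses the roots are 0.060, 0.023, 0.012, 0.0051 and 0.0038. Multiplying by $6.25|k_B|$ gives

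$$A_M<1\%\qquad(m_W\le M\le2\ {\rm TeV}). \tag{25}$$

This is smaller than the SM asymmetry. For heavier squarks, Eq. (22) still applies.

## V. Conclusion

We have related the radiative $CP$ asymmetries from the three products (3) to measurable coefficients of $b\to s\ell^+\ell^-$, in Eqs. (13), (20) and (22). The couplings and the sfermion mass splitting drop out of these relations.

A maximal mixing-induced asymmetry would require right-handed semileptonic coefficients at least as large as the left-handed ones of the SM. For coefficients of unit size, $A_M$ is a few percent once the exchanged sfermion is heavier than 300 GeV. This is well below the present direct sensitivity of about 20%. For a single baryon number violating product and a squark below 2 TeV, it is less than 1%.

The direct asymmetry comes mostly from the chromomagnetic moment. It is limited by Eq. (17) and is accompanied by the isospin difference (15), of opposite sign.

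The numbers have leading-order accuracy. They do not cover loops of light quarks, sfermion mixing, or tuned cancellations between sleptons of different masses. Within these limits, an observed asymmetry without the associated semileptonic signal would exclude third-generation trilinear couplings as its source.

## Appendix: RG evolution and loop integrals

We write $C_7(\mu_b)=\sum_IK_IC_I(\mu)$ and $C_8(\mu_b)=\sum_I\bar K_IC_I(\mu)$. With $d\tau=-d\ln\alpha_s(\mu)/(2\beta_0)$, both $K$ and $\bar K$ obey $\dot K\equiv dK/d\tau=-\gamma K$. Here $\gamma$ is the leading-order effective anomalous dimension matrix [7,14].

Let $n_f$ be the number of active flavors and $\bar Q$ the sum of their charges. Define $K_-^q=K_4^q-K_3^q$ and $P=\frac23(K_4+K_6)-\frac29(K_3+K_5)$. Then

$$\begin{aligned}
-\dot K_7&=\tfrac{32}3K_7,\qquad -\dot K_8=\tfrac{28}3K_8-\tfrac{32}9K_7,\\
-\dot K_3&=-2K_3+6K_4+2P-\tfrac{464}{81}K_7+\left(3n_f+\tfrac{140}{27}\right)K_8,\\
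-\dot K_4&=6K_3-2K_4+n_fP+\left(8\bar Q-\tfrac{16}{81}n_f\right)K_7+\left(6+\tfrac{70}{27}n_f\right)K_8,\\
-\dot K_5&=2K_5-6K_6+\tfrac{32}9K_7-\left(\tfrac{14}3+3n_f\right)K_8,\\
-\dot K_6&=-16K_6+n_fP-\left(8\bar Q+\tfrac{16}{81}n_f\right)K_7-\left(4+\tfrac{119}{27}n_f\right)K_8,\\
-\dot K_6^q&=-16K_6^q+P-\left(8Q_q+\tfrac{16}{81}\right)K_7-\left(\tfrac{119}{27}+4\delta_{qb}\right)K_8,\\
-\dot K_-^q&=-8K_-^q+P+\left(8Q_q-\tfrac{16}{81}\right)K_7-\tfrac{11}{27}K_8\qquad(q\ne s,b).
\end{aligned}\tag{A1}$$

At $\tau=0$ the only nonzero entries are $K_7=1$ and $\bar K_8=1$. For $n_f=5$, the series for $e^{-\gamma\tau}$ gives

$$\begin{aligned}
K_6^b&=-2.469\tau+7.945\tau^2-105.0\tau^3+35\tau^4-1097\tau^5+\dots,\\
\bar K_6^b&=8.407\tau+25.61\tau^2+222.7\tau^3+608\tau^4+2188\tau^5+\dots
\end{aligned}\tag{A2}$$

With $\alpha_s(\mu_b)=0.214$, the scale $m_W$ corresponds to $\tau=0.0377$. Equation (A2) then reproduces the evolution factors $-0.0875$ and $0.3670$ of Ref. [7]. At $m_t$, where $\tau=0.0446$,

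$$K_{3,\dots,6}=(0.173,\,-0.147,\,-0.039,\,0.278),\qquad \bar K_{3,\dots,6}=(-0.690,\,-0.663,\,0.852,\,1.370). \tag{A3}$$

From there we continue with $n_f=6$, starting the top-quark entries at zero. The results are in Table I.

The standard dipole and photon penguin functions [8,13] are, in our normalization,

$$\begin{aligned}
F_1&=\frac{2+3x-6x^2+x^3+6x\ln x}{12(1-x)^4}, &
F_2&=\frac{1-6x+3x^2+2x^3-6x^2\ln x}{12(1-x)^4},\\
H_1&=-\frac{16-45x+36x^2-7x^3+6(2-3x)\ln x}{18(1-x)^4}, &
H_2&=\frac{2-9x+18x^2-11x^3+6x^3\ln x}{18(1-x)^4}.
\end{aligned}\tag{A4}$$

Photon exchange contributes $Nc\,(Q_fH_1+Q_\phi H_2)$ to $C_9$.

For the $Z$ penguin, we split the coupling $T_3-Qs_W^2$ of $f$ into two parts. The first is vectorlike and equals the charge of the chirality that appears in Eq. (6). The second is an excess $\Delta$ carried by the opposite chirality.

The vectorlike charge is conserved at every vertex. By the Ward identity, its vertex and self-energy diagrams cancel at zero momentum. The excess requires two mass insertions and gives a finite $\bar sbZ$ coupling,

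$$\delta g=\frac{N\Delta\,y_s^*y_b}{16\pi^2}\int_0^\infty\frac{m_f^2\,s\,ds}{(s+m_f^2)^2(s+M^2)}=\frac{N\Delta\,y_s^*y_b}{16\pi^2}\,xG(x). \tag{A5}$$

For both $f=t_L$ and $f=(t_R)^c$, one has $\Delta=-\frac12$. Exchange of the $Z$ then gives

$$\delta C_{10}=-\frac{2\pi\,\delta g}{\alpha\lambda_t},\qquad \delta C_9=-(1-4s_W^2)\,\delta C_{10}. \tag{A6}$$

Using $\sqrt2G_F=\pi\alpha/(m_W^2s_W^2)$ and adding the photon term yields Eqs. (9) and (10).

For $B_s$ mixing [8,12], we normalize the Hamiltonian so that the SM term is $S_0Q_1$, with $Q_1=(\bar s_L\gamma^\mu b_L)^2$. Boxes with two scalars give $Q_1$, or its mirror image, with the coefficient

$$\delta S=\frac N{m_W^2}\sum_{n,m}c_nc_mM_n^2M_m^2J_{nm},\qquad
J_{nm}=\int_0^\infty\frac{s^2\,ds}{(s+m_f^2)^2(s+M_n^2)(s+M_m^2)}. \tag{A7}$$

For one scalar, $J\le1/M^2$, with equality when $m_f=0$. We neglect the running of $Q_1$ between $M$ and $m_t$, which changes the limit on $|c|$ by at most 6%.

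With baryon number violation, the top line of $O^t_{4R}-O^t_{3R}$ can also be closed by a $W$ or a Goldstone boson. In Feynman gauge their numerators are in the ratio $1:s/(4m_W^2)$. Define $Q_4=(\bar s_Rb_L)(\bar s_Lb_R)$, and let $Q_5$ be its color-crossed partner. After a Fierz transformation, the contribution is $8cB\,(Q_4-Q_5)$ with

$$B=\int_0^\infty\frac{m_t^2M^2\,s\,[1+s/(4m_W^2)]\,ds}{(s+m_W^2)(s+m_t^2)^2(s+M^2)}
=\frac{x_WG(x)}4+\frac34\,\frac{x_WG(x_W)-xG(x)}{1-m_W^2/M^2}. \tag{A8}$$

Vacuum saturation at $\mu_b$ gives $\langle Q_1\rangle:\langle Q_4\rangle:\langle Q_5\rangle=0.667:0.868:0.512$. With $\eta=\alpha_s(m_t)/\alpha_s(\mu_b)$, the ratio at the top scale is

$$R=\frac{\frac13(2\eta^{-24/23}+\eta^{3/23})\langle Q_4\rangle-\eta^{3/23}\langle Q_5\rangle}{\eta^{6/23}\langle Q_1\rangle}=1.75 . \tag{A9}$$

Lattice bag parameters [19] raise $R$ and would strengthen Eq. (25).

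**Table I.** Evolution factors and loop functions at $x=m_t^2/M^2$, for $m_W=80.4$ GeV and $m_t=163$ GeV.

| $M$ | $m_W$ | $m_t$ | 300 GeV | 1 TeV | 10 TeV |
|---|---|---|---|---|---|
| $\alpha_s(M)$ | 0.120 | 0.108 | 0.100 | 0.088 | 0.072 |
| $K_7$ | 0.669 | 0.621 | 0.586 | 0.532 | 0.456 |
| $K_8$ | 0.092 | 0.102 | 0.108 | 0.117 | 0.125 |
| $K_6^b$ | −0.088 | −0.104 | −0.117 | −0.141 | −0.182 |
| $K_6^t$ | 0 | 0 | 0.021 | 0.059 | 0.125 |
| $K_-^t$ | 0 | 0 | −0.018 | −0.046 | −0.092 |
| $\bar K_8$ | 0.703 | 0.660 | 0.627 | 0.575 | 0.503 |
| $\bar K_6^b$ | 0.367 | 0.448 | 0.518 | 0.643 | 0.869 |
| $F_1$ | 0.0154 | 0.0417 | 0.0768 | 0.139 | 0.166 |
| $F_2$ | 0.0201 | 0.0417 | 0.0607 | 0.0796 | 0.0833 |
| $G$ | 0.175 | 0.500 | 1.04 | 2.80 | 7.24 |
| $\frac23H_1-H_2$ | 0.00 | 0.08 | 0.27 | 1.00 | 2.96 |
| $B$ | 0.283 | 0.733 | 1.40 | 3.37 | 7.98 |

**Table II.** Coefficients and asymmetries, for $s_W^2=0.231$ and $m_b=4.8$ GeV.

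| $M$ | $m_W$ | $m_t$ | 300 GeV | 1 TeV | 10 TeV |
|---|---|---|---|---|---|
| $k_7$ | −0.109 | −0.121 | −0.132 | −0.151 | −0.187 |
| $k_8$ | 0.484 | 0.558 | 0.622 | 0.739 | 0.953 |
| $a$ | 1.73 | 1.98 | 2.20 | 2.59 | 3.32 |
| $p_b$ | −0.96 | −1.27 | −1.54 | −2.08 | −3.10 |
| $A_{CP}/{\rm Im}\,C_L^+$ (%), Eq. (13) | −17.6 | −15.2 | −13.9 | −12.2 | −10.5 |
| Bound on $\lvert A_{CP}\rvert$ (%), Eq. (17) | 8.7 | 4.8 | 2.9 | 1.0 | 0.13 |
| $k_R$ | −0.088 | −0.074 | −0.036 | 0.016 | 0.048 |
| $r$ | −1.68 | −3.24 | −5.53 | −12.6 | −29.9 |
| Bound on $A_M/\lvert C_R^+\rvert$ (%), Eq. (20) | 33 | 14 | 4.1 | 0.8 | 1.0 |
| $k_B$ | −0.023 | −0.052 | −0.100 | −0.166 | −0.208 |
| Bound on $A_M/\lvert C_{10R}\rvert$ (%), Eq. (22) | 9.3 | 7.3 | 6.7 | 4.2 | 2.0 |
| Bound on $A_M$ (%), Eq. (24) | 0.9 | 0.7 | 0.7 | 0.5 | – |

## References

[1] J. M. Soares, Nucl. Phys. B367 (1991) 575.

[2] A. L. Kagan and M. Neubert, Phys. Rev. D58 (1998) 094012, hep-ph/9803368.

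[3] M. Benzke, S. J. Lee, M. Neubert and G. Paz, Phys. Rev. Lett. 106 (2011) 141801, arXiv:1012.3167.

[4] D. Atwood, M. Gronau and A. Soni, Phys. Rev. Lett. 79 (1997) 185.

[5] Belle and Belle II Collaborations, arXiv:2606.04496.

[6] LHCb Collaboration, JHEP 12 (2020) 081.

[7] E. J. Chun, K. Hwang and J. S. Lee, hep-ph/0005013.

[8] B. de Carlos and P. L. White, Phys. Rev. D55 (1997) 4222.

[9] Th. Besmer and A. Steffen, hep-ph/0004067.

[10] D. Chakraverty and D. Choudhury, hep-ph/0008165; O. C. W. Kong and R. D. Vaidya, hep-ph/0403148.

[11] H. K. Dreiner, K. Nickel and F. Staub, arXiv:1309.1735.

[12] S. Nandi and J. P. Saha, hep-ph/0608341; F. Domingo, H. K. Dreiner, J. S. Kim, M. E. Krauss, V. Martín Lozano and Z. S. Wang, JHEP 02 (2019) 066, arXiv:1810.08228.

[13] A. Crivellin, D. Müller and C. Wiegand, arXiv:1903.10440.

[14] M. Ciuchini, E. Franco, G. Martinelli, L. Reina and L. Silvestrini, Phys. Lett. B316 (1993) 127; A. J. Buras, M. Misiak, M. Münz and S. Pokorski, Nucl. Phys. B424 (1994) 374.

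[15] J. Fuentes-Martín, M. König, J. Pagès, A. E. Thomsen and F. Wilsch, arXiv:2211.09144.

[16] LHCb Collaboration, arXiv:2605.07582; W. Altmannshofer, S. G. Christensen and P. Stangl, arXiv:2603.27753.

[17] M. Misiak et al., arXiv:2608.29863.

[18] J. Albrecht, F. Bernlochner, A. Lenz and A. Rusov, arXiv:2402.04224.

[19] R. J. Dowdall et al., Phys. Rev. D100 (2019) 094508.
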